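\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inner and outer approximation by a series of exponentials]
{Inner and outer approximation of convex hypersurfaces by a series of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Azagra and Stolyarov proved that the boundary of a convex set in $\R^n$ admits arbitrarily fine inner (resp.\ outer) approximation by real-analytic strongly convex hypersurfaces exactly when it contains no line (resp.\ no ray). We give a short, self-contained proof of this and of their companion results on $C^0$-fine and $C^1$-fine approximation of convex functions. The main step is to insert a real-analytic convex function between any two convex functions $f<h$. It is defined by one equation, in which a series of exponentials is set equal to $1$, and no gluing is needed.
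\end{abstract}

\maketitle

\section{Main results}

Our aim is to give a simple proof of two theorems of Azagra and Stolyarov \cite{AS}. In both, $V\neq\R^n$ is a closed convex subset of $\R^n$ with $0\in\inte V$, and $S=\partial V$.

\begin{thm}\label{outer}
These three conditions are equivalent.
\begin{enumerate}
\item No ray lies in $S$.
\item Whenever $U\supset S$ is open, some convex hypersurface $S_U\subset U\setminus V$ encloses the origin.
\item Whenever $U\supset S$ is open, there is a real-analytic strongly convex $g\colon\R^n\to\R$ with $g<1$ on $V$ and $g>1$ outside $V\cup U$. In particular, the real-analytic strongly convex hypersurface $g^{-1}(1)$ lies in $U\setminus V$ and encloses the origin.
\end{enumerate}
\end{thm}

\begin{thm}\label{inner}
These three conditions are equivalent.
\begin{enumerate}
\item No line lies in $S$.
\item Whenever $U\supset S$ is open, some convex hypersurface $S_U\subset U\cap\inte V$ encloses the origin.
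\item Whenever $U\supset S$ is open, there is a real-analytic strongly convex $g\colon\R^n\to\R$ with $g<1$ on $(V\setminus U)\cup\{0\}$ and $g>1$ outside $\inte V$. In particular, the real-analytic strongly convex hypersurface $g^{-1}(1)$ lies in $U\cap\inte V$ and encloses the origin.
\end{enumerate}
\end{thm}

\begin{cor}\label{strict}
If $S$ contains no segment, then condition $(3)$ of both theorems holds.
\end{cor}

As in \cite{AS}, we derive these from results on functions. From now on $\Omega\subseteq\R^n$ is nonempty, open and convex, and a \emph{tolerance} is a continuous function $\eps\colon\Omega\to(0,\infty)$.

\begin{thm}\label{below}
For a convex $f\colon\Omega\to\R$, these conditions are equivalent.
\begin{enumerate}
\item The graph of $f$ contains no ray.
\item For each tolerance $\eps$, some real-analytic strongly convex $g$ satisfies $f-\eps<g<f$.
\item For each tolerance $\eps$, some convex $g$ satisfies $f-\eps<g<f$.
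\end{enumerate}
\end{thm}

\begin{thm}\label{above}
For a convex $f\colon\Omega\to\R$, these conditions are equivalent.
\begin{enumerate}
\item The graph of $f$ contains no line.
\item For each tolerance $\eps$, some real-analytic strongly convex $g$ satisfies $f<g<f+\eps$.
\item For each tolerance $\eps$, some convex $g$ satisfies $f<g<f+\eps$.
\end{enumerate}
\end{thm}

The terminology is that of \cite{AS}. A $C^2$ function is \emph{strongly convex} if its Hessian is positive definite at every point. A \emph{line} or \emph{ray of $\Omega$} is the intersection with $\Omega$ of a line, or of a half-line, issuing from a point of $\Omega$; it may be bounded. The graph of $f$ \emph{contains} a line or ray if $f$ is affine on one. A \emph{convex hypersurface} is a nonempty set $\partial W$, where $W$ is closed and convex with nonempty interior. It is \emph{real-analytic (strongly) convex} if it equals $g^{-1}(r)$ for a real-analytic (strongly) convex $g$ defined on all of $\R^n$ and some $r>\inf g$.

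We say that $\partial W$ \emph{encloses the origin} if $0\in\inte W$. This requirement is not written in \cite{AS}, but something like it must be understood there: a small sphere fits in $U\setminus V$, and in $U\cap\inte V$, whatever $S$ is. Our condition (2) adds only this requirement and assumes no smoothness, while (3) puts the whole region between the two hypersurfaces inside $U$. Approximation by real-analytic convex hypersurfaces, which is also listed in \cite{AS}, lies between (2) and (3).

Fine approximation of strongly convex functions goes back to Greene and Wu \cite{GW}. Azagra \cite{A} proved that all convex functions are uniform limits of real-analytic convex ones, and obtained fine approximation for properly convex functions. The next two results of \cite{AS} identify the exact hypothesis.

\begin{cor}\label{twosided}
The graph of a convex $f\colon\Omega\to\R$ contains no line if and only if, for each tolerance $\eps$, some strictly convex $g$ satisfies $|f-g|<\eps$. In that case $g$ can be taken real-analytic and strongly convex.
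\end{cor}

\begin{thm}\label{C1}
The graph of a convex $f\in C^1(\Omega)$ contains no line if and only if, for each tolerance $\eps$, some real-analytic strongly convex $g$ satisfies $|f-g|<\eps$ and $\|Df-Dg\|<\eps$.
\end{thm}

The proof in \cite{AS} starts from the uniform approximation theorem of \cite{A}, which rests on corner functions, smooth maxima and an inductive gluing. It then performs a second inductive gluing and applies Whitney's approximation theorem. We replace all of this by the following statement, which we have not found in the literature.

\begin{thm}\label{insert}
If $f,h\colon\Omega\to\R$ are convex and $f<h$, there is a real-analytic convex $g\colon\Omega\to\R$ with $f<g<h$. If the graph of $f$ contains no line, $g$ can be taken strongly convex.
\end{thm}

When $h-f$ is constant, this is the uniform approximation theorem of \cite{A}. The value $g(x)$ will be the solution $t$ of an equation
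\[
\sum_j e^{\lambda_j(\ell_j(x)-t)}=1,\qquad \ell_j \text{ affine},\quad \lambda_j>0.
\]
Smoothing a polytope by a finite sum of exponentials is an idea of Minkowski \cite{M}; see \cite{CGP} for its counterpart for functions on compact sets. Deville, Fonf and H\'ajek \cite{DFH} combined infinite series having increasing exponents with the implicit function theorem to approximate bounded convex bodies in Banach spaces. What we add is a choice of the $\ell_j$, just below convex functions that decrease to $f$, which makes the series converge on the whole strict epigraph of $f$.

From \cite{AS} we keep the two envelopes in Lemmas \ref{roughabove} and \ref{roughbelow}, the obstruction in Lemma \ref{rigid}, and the use of the Minkowski functional and its square. We use no result of \cite{AS} or \cite{A}. Apart from elementary convexity, Theorems \ref{outer} and \ref{inner} need only the analytic implicit function theorem and Weierstrass's theorem on uniform limits of holomorphic functions.

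Section \ref{S2} deals with approximation by convex functions that need not be smooth. Section \ref{S3} proves Theorem \ref{insert} and the $C^0$ results on functions, and Section \ref{S4} proves Theorems \ref{outer} and \ref{inner}. Section \ref{S5} shows that Theorem \ref{C1} follows directly from Theorem \ref{above}, and ends by answering a question of \cite{AS} on $C^k$-fine approximation.

\section{Rough approximation from above and from below}\label{S2}

In this section $f\colon\Omega\to\R$ is convex and $\eps$ is a tolerance. Recall that $f$ is continuous, and that at each $x\in\Omega$ it has a \emph{support}: an affine function $\ell\le f$ with $\ell(x)=f(x)$.

\begin{lem}\label{roughabove}
If the graph of $f$ contains no line, there is a convex $h$ with $f<h\le f+\eps$.
\end{lem}

\begin{proof}
Let $h$ be the supremum of all affine functions that are $\le f+\eps$ on $\Omega$. Then $h$ is convex and $f\le h\le f+\eps$. Suppose that $h(x_0)=f(x_0)$ for some $x_0$. After subtracting a support of $f$ at $x_0$, we have $0\le f\le h$ and $h(x_0)=0$. The set $Z=h^{-1}(0)$ is nonempty, convex and closed in $\Omega$. It contains no line of $\Omega$, because $f=0$ on $Z$.

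Any set $Z$ with these properties has an extreme point, by the usual induction on dimension (cf.\ \cite{K}). Indeed, if $Z$ is not a singleton, the line through two of its points leaves $Z$ while still in $\Omega$, so $Z$ contains a point of its relative boundary. A hyperplane that supports $Z$ there and does not contain $Z$ cuts out a set of the same kind and of smaller dimension. The extreme points of that set are extreme in $Z$.

Let $p$ be an extreme point of $Z$, and let $B\subset\Omega$ be a closed ball centered at $p$. The convex hull of $Z\cap\partial B$ is compact and misses $p$, so some affine function $A$ is positive at $p$ and negative on $Z\cap\partial B$. Then $h>0$ on the compact set $\partial B\cap\{A\ge0\}$. Hence, for small $\delta>0$,
\[
\delta A<h\ \text{ on }\partial B,\qquad \delta A\le\eps\le f+\eps\ \text{ on }B.
\]
The convex function $h-\delta A$ is negative at $p$ and positive on $\partial B$, so it is positive on $\Omega\setminus B$. Thus $\delta A\le f+\eps$ on all of $\Omega$. By the definition of $h$ we get $h(p)\ge\delta A(p)>0$, which contradicts $p\in Z$.
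\end{proof}

\begin{lem}\label{roughbelow}
There is a convex $h$ with $f-\eps\le h\le f$ such that $h(y)<f(y)$ unless $f$ is affine on a ray of $\Omega$ issuing from $y$.
\end{lem}

\begin{proof}
Choose a support $\ell_x$ of $f$ at each $x\in\Omega$, and put
\[
h(y)=\sup_{x\in\Omega}\big(\ell_x(y)-\eps(x)\big).
\]
Then $h$ is convex and $f-\eps\le h\le f$. If $h(y)=f(y)$, there are points $x_k$ with $\eps(x_k)\to0$ and $d_k:=f(y)-\ell_{x_k}(y)\to0$. Since $\eps$ is positive and continuous, $(x_k)$ has no accumulation point in $\Omega$. We may assume that $v_k=(x_k-y)/|x_k-y|$ converges to some $v$.

Let $T>0$ be such that $y+Tv\in\Omega$. Then $|x_k-y|>T$ for large $k$, as otherwise $(x_k)$ would accumulate on $[y,y+Tv]\subset\Omega$. By convexity, $0\le f-\ell_{x_k}\le d_k$ on $[y,x_k]$. Therefore
\[
f(y+tv)=\lim_k f(y+tv_k)=\lim_k\ell_{x_k}(y+tv_k),\qquad 0\le t\le T,
\]
and the right side is affine in $t$. So $f$ is affine on the ray from $y$ in direction $v$.
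\end{proof}

The converse implications for functions all come from one tolerance,
\[
\eps_0(x)=\min\big\{(1+|x|)^{-1},\ \dist(x,\R^n\setminus\Omega)^2\big\},
\]
where the second entry is omitted if $\Omega=\R^n$.

\begin{lem}\label{rigid}
Let $g$ be convex with $|g-f|\le\eps_0$. Then $g\ge f$ on each ray of $\Omega$ on which $f$ is affine, and $g=f$ on each line of $\Omega$ on which $f$ is affine.
\end{lem}

\begin{proof}
Write the ray as $\{x+tv\colon 0\le t<b\}$ with $|v|=1$. The function $\varphi(t)=(g-f)(x+tv)$ is convex and tends to $0$ as $t\to b$. If $b=\infty$, it is therefore nonincreasing and nonnegative. If $b<\infty$, then $|\varphi(t)|\le(b-t)^2$, so $\varphi$ extends to $b$ with $\varphi(b)=\varphi'(b)=0$, and again $\varphi\ge0$. On a line, $g-f$ is thus convex and nonnegative, and it tends to $0$ at both ends. Hence it vanishes.
\end{proof}

\section{Proofs of Theorems \ref{below}, \ref{above} and \ref{insert}, and of Corollary \ref{twosided}}\label{S3}

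\begin{proof}[Proof of Theorem \ref{insert}]
Write $\Omega$ as an increasing union of nonempty compact sets $K_m$, $m\ge1$. The functions
\[
h_m=\Big(1-\frac1m\Big)f+\frac1m\,h
\]
are convex, satisfy $f<h_m\le h$, and decrease pointwise to $f$. A support of $h_m$ at $x$, lowered by a small positive constant, still exceeds $f$ near $x$. By compactness there are a finite set $L_m$ of affine functions and a number $\delta_m>0$ such that
\begin{equation}\label{family}
\max_{\ell\in L_m}\ell>f\ \text{ on }K_m,\qquad \max_{\ell\in L_m}\ell\le h_m-\delta_m\ \text{ on }\Omega.
\end{equation}
Choose $\lambda_m>0$ with $(\#L_m)\,e^{-\lambda_m\delta_m}<2^{-m}$, and define
\[
G_m(x,t)=\sum_{\ell\in L_m}e^{\lambda_m(\ell(x)-t)},\qquad G=\sum_{m=1}^\infty G_m .
\]
By \eqref{family},
\begin{equation}\label{small}
G_m(x,t)<2^{-m}\quad\text{whenever }x\in\Omega\text{ and }t\ge h_m(x).
\end{equation}

\emph{Analyticity of $G$.} The set $E=\{(x,t)\colon x\in\Omega,\ t>f(x)\}$ is the union of the open sets $E_k=\{(x,t)\colon x\in\Omega,\ t>h_k(x)\}$. Each $G_m$ extends to an entire function, and adding imaginary parts to $x$ and $t$ does not change the modulus of its terms. So \eqref{small} gives $|G_m|<2^{-m}$ on $E_k+i\R^{n+1}$ for all $m\ge k$. By Weierstrass's theorem, $G$ is real-analytic on $E$ and can be differentiated term by term. In particular $\partial_tG<0$.

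\emph{Definition of $g$.} Fix $x\in\Omega$. By \eqref{small}, $G(x,h(x))<1$. By \eqref{family}, some $\ell$ in some $L_m$ satisfies $f(x)<\ell(x)<h(x)$. Then $G(x,\ell(x))\ge1$, because one term of the series equals $1$. Hence there is exactly one number $g(x)>f(x)$ with
\begin{equation}\label{implicit}
G(x,g(x))=1,
\end{equation}
and $g(x)<h(x)$. By the analytic implicit function theorem, $g$ is real-analytic.

\emph{Convexity of $g$.} Fix $x\in\Omega$ and $v\ne0$, and put $w_{m,\ell}=\lambda_me^{\lambda_m(\ell(x)-g(x))}>0$. Differentiating \eqref{implicit} twice in the direction $v$ gives
\[
\partial_v^2g(x)\sum_{m}\sum_{\ell\in L_m}w_{m,\ell}
=\sum_{m}\sum_{\ell\in L_m}\lambda_mw_{m,\ell}\big(\partial_v\ell-\partial_vg(x)\big)^2 .
\]
Thus $\partial_v^2g(x)\ge0$, and $g$ is convex. If $\partial_v^2g(x)=0$, then all the $\ell$ have the same slope in the direction $v$. In that case the functions $\max_{\ell\in L_m}\ell$ are affine on every line parallel to $v$. They converge pointwise to $f$ by \eqref{family}, so the graph of $f$ contains a line.
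\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
For $(1)\Rightarrow(2)$, apply Theorem \ref{insert} to $f$ and the function $h$ of Lemma \ref{roughabove}. The implication $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ follows from Lemma \ref{rigid} on taking $\eps=\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Assume (1). Lemma \ref{roughbelow} gives a convex $h$ with $f-\eps\le h<f$. A sum of two convex functions is affine on a line only if both are, so the graph of $(f+h)/2$ contains no line. Theorem \ref{insert}, applied to the pair $(f+h)/2<f$, gives (2). Again $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ follows from Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
If the graph contains no line, use Theorem \ref{above}. If it contains one, then by Lemma \ref{rigid} every convex $g$ with $|f-g|<\eps_0$ is affine on that line, and so is not strictly convex.
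\end{proof}

\section{Proofs of Theorems \ref{outer} and \ref{inner}}\label{S4}

Let $\mu$ be the Minkowski functional of $V$. It is nonnegative, subadditive and positively homogeneous, with $\inte V=\{\mu<1\}$ and $S=\{\mu=1\}$. If $\mu$ is bounded on a ray $\{x+tv\colon t\ge0\}$, then $\mu(v)=\lim_{t\to\infty}\mu(x+tv)/t=0$. Together with subadditivity, this shows:
\begin{itemize}
\item[$(*)$] if $\mu$ is bounded on one line with direction $v$, then $\mu(\pm v)=0$ and $\mu$ is constant on every line with direction $v$.
\end{itemize}
A nonnegative affine function on a line is constant. So by $(*)$, if $S$ contains no line, neither does the graph of $\mu^2$.

We use Theorem \ref{above} in the following form.

\begin{lem}\label{level}
Let $\varphi\colon\R^n\to\R$ be convex with no line in its graph, and let $\varphi<1$ on a nonempty closed set $F$. Then there is a real-analytic strongly convex $g>\varphi$ on $\R^n$ with $g<1$ on $F$.
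\end{lem}

\begin{proof}
Apply Theorem \ref{above} with the tolerance $\eps=|1-\varphi|+\dist(\cdot,F)$, and note that $\varphi+\eps=1$ on $F$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{inner}]
Apply Lemma \ref{level} with $\varphi=\mu^2$ and $F=(V\setminus U)\cup\{0\}$. Outside $\inte V$ we have $g>\mu^2\ge1$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{outer}]
The set $C=\R^n\setminus(U\cup\inte V)$ is closed and disjoint from $V$. Shrinking $U$, we may assume that $C\neq\emptyset$. Lemma \ref{roughbelow}, with $f=\mu^2$ and $\eps=|\mu^2-1|+\dist(\cdot,C)$, gives a convex $h\le\mu^2$ with $h\ge\mu^2-\eps=1$ on $C$.

Suppose that $\mu^2$ is affine on a ray issuing from $y\in S$, say $\mu(y+tv)=\sqrt{1+at}$ for $t\ge0$. Convexity of $\mu$ forces $a=0$, so the ray lies in $S$, contrary to (1). Hence $h<\mu^2=1$ on $S$, and therefore $h<1$ on $V$.

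The convex function $\varphi=(h+\mu^2)/2$ satisfies $\varphi<1$ on $V$ and $\varphi\ge1$ on $C$. Its graph contains no line, because that of $\mu^2$ contains none. Now apply Lemma \ref{level} with $F=V$.
\end{proof}

In both theorems $(3)\Rightarrow(2)$ is clear: take $W=\{g\le1\}$, which is not all of $\R^n$ because a nonconstant convex function is unbounded above.

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in both theorems]
Take
\[
U=\big\{x\in\R^n\colon|\mu(x)-1|<(2+|x|)^{-1}\big\}.
\]
In either theorem, (2) provides a closed convex $W$ with $0\in\inte W$ and $\emptyset\ne\partial W\subset U\setminus S$. Let $\nu$ be the Minkowski functional of $W$.

Suppose that $S$ contains a line with direction $v$. By $(*)$, $\mu=0$ on $\R v$. So this line misses $\partial W$, and it lies in $W$ because it contains the origin. Take $b\in\partial W$. By $(*)$ for $V$ and for $W$, both $\mu$ and $\nu$ are constant on $b+\R v$. Hence $b+\R v\subset\partial W\subset U$, and letting the point tend to infinity gives $\mu(b)=1$. This contradicts $b\notin S$. Thus $S$ contains no line, which finishes Theorem \ref{inner}.

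In Theorem \ref{outer} we also know that $\partial W$ misses $V$, so $V\subset\inte W$. Suppose that $p+tv\in S$ for all $t\ge0$, where $v\neq0$. Then $\mu(v)=0$, and $\mu(-v)>0$ by $(*)$, since $S$ contains no line. The set $P=\{\mu>0\}$ is star-shaped about $-v$, because $\mu((1-s)x-sv)\ge(1-s)\mu(x)$ for $0\le s<1$. In particular $P$ is connected. If $\nu(x)>0$, then $x/\nu(x)\in\partial W\subset U\setminus V$, so
\begin{equation}\label{ratio}
1<\frac{\mu(x)}{\nu(x)}<1+\frac{1}{2+|x|/\nu(x)} .
\end{equation}
Hence the continuous function $\nu/\mu$ on $P$ omits the values in $(0,2/3]$. It is positive on $\partial W\subset P$, and so on all of $P$. Now \eqref{ratio} applies to $x=p+tv$, and shows that the convex function $t\mapsto\nu(p+tv)$ is less than $1$ and tends to $1$ as $t\to\infty$. This is impossible, since a bounded convex function on $[0,\infty)$ is nonincreasing.
\end{proof}

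Corollary \ref{strict} follows, as a set without segments contains neither rays nor lines.

\section{Proof of Theorem \ref{C1}}\label{S5}

The ``if'' part is contained in Corollary \ref{twosided}. For the other part, we show that a fine enough $C^0$ approximation by a smooth convex function is automatically a $C^1$ approximation. The estimate is the familiar one behind the convergence of gradients of convex functions (cf.\ \cite[Theorem 25.7]{R}).

Choose closed balls $B_i=\overline B(c_i,2r_i)\subset\Omega$, forming a locally finite family in $\Omega$, such that the balls $B(c_i,r_i)$ cover $\Omega$ and the oscillation of $Df$ on $B_i$ is at most $m_i/2$, where $m_i=\min_{B_i}\eps$. (Cover each shell of a compact exhaustion by finitely many small balls.) By local finiteness there is a tolerance $\eta\le\eps$ with $\eta\le r_im_i/2$ on each $B_i$. Theorem \ref{above} gives a real-analytic strongly convex $g$ with $f<g<f+\eta$. For $x\in B(c_i,r_i)$ and $|v|=1$,
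\begin{align*}
Dg(x)v&\le\frac{g(x+r_iv)-g(x)}{r_i}\\
&<\frac{f(x+r_iv)-f(x)}{r_i}+\frac{m_i}2\le Df(x)v+m_i .
\end{align*}
Maximizing over $v$ gives $\|Dg(x)-Df(x)\|<m_i\le\eps(x)$. \qed

\medskip

We close with the question, raised at the end of \cite{AS}, of whether Theorem \ref{C1} has an analogue for higher derivatives. It does. Here, and only here, we use Whitney's theorem \cite[Lemma 6]{W}: if $k$ is finite, $\varphi\in C^k(\Omega)$ and $\eta$ is a tolerance, then some real-analytic $g$ on $\Omega$ satisfies $\|D^i(g-\varphi)\|<\eta$ for $0\le i\le k$.

\begin{prop}
Let $2\le k<\infty$, and let $f\in C^k(\Omega)$ be convex with no line in its graph. For each tolerance $\eps$ there is a real-analytic strongly convex $g$ with $\|D^i(g-f)\|<\eps$ for $0\le i\le k$.
\end{prop}

\begin{proof}
By Theorem \ref{above} there is a real-analytic strongly convex $g_0$ such that $u=g_0-f$ satisfies $0<u<\eps_0$. The sets $\{u\ge1/j\}$, $j\geq1$, are then compact. Take $C^\infty$ convex functions $\theta_j$ on $\R$ with $\theta_j=0$ on $(-\infty,1/j]$ and $0<\theta_j'\le1$ on $(1/j,\infty)$. Each $\theta_j\circ u$ is $C^k$ with compact support. So we can choose $a_j\in(0,2^{-j})$ with $a_j\|D^i(\theta_j\circ u)\|\le2^{-j-1}\eps$ for $0\le i\le k$.

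The function $\varphi=f+\sum_ja_j\,\theta_j\circ u$ is $C^k$, and $\|D^i(\varphi-f)\|\le\eps/2$ for $0\le i\le k$. Put $s=\sum_ja_j\theta_j'(u)$, so that $0<s<1$. Since $\theta_j''\ge0$,
\[
D^2\varphi\ge D^2f+sD^2u=(1-s)D^2f+sD^2g_0>0 .
\]
Apply Whitney's theorem to $\varphi$, with $2\eta$ equal to the minimum of $\eps$ and the least eigenvalue of $D^2\varphi$.
\end{proof}

\end{document}
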